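\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\numberwithin{equation}{section}

\newcommand{\B}{\mathcal{B}}
\newcommand{\f}{\infty}

\begin{document}

\title{On countable expansions and a Galois conjugate}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $q_2\approx 1.71064$ be the positive root of $t^4=2t^2+t+1$. Answering a question of Baker, Zou and Kong proved that no real number $x$ has exactly $\aleph_0$ expansions
$$
x=\sum_{i=1}^\f\frac{d_i}{q_2^i},\qquad d_i\in\{0,1\}.
$$
We give a short, self-contained proof that needs no numerical calculation. Using the negative Galois conjugate of $q_2$, we show that every $x$ has at most two eventually periodic expansions. It follows that each $x\in[0,1/(q_2-1)]$ has one, two or $2^{\aleph_0}$ expansions.
\end{abstract}
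\maketitle

\section{Introduction}\label{sec:intro}

Let $q\in(1,2)$. A \emph{$q$-expansion} of a number $x\in I_q:=[0,1/(q-1)]$ is a sequence $(d_i)$ of zeros and ones such that
$$
x=\sum_{i=1}^\f\frac{d_i}{q^i}.
$$
The study of these expansions goes back to R\'enyi \cite{Renyi} and Parry \cite{Parry}. A typical point of $I_q$ has a continuum of them \cite{Sidorov_2003}, but exceptional points may have only finitely or countably many \cite{EHJ, GS}. For $m\in\{1,2,\dots\}\cup\{\aleph_0\}$, let $\B_m$ consist of the bases $q\in(1,2)$ in which some point has exactly $m$ expansions. We recall for context where these sets begin.

\begin{theorem}[\cite{Baker, BS, EHJ, Sidorov_2009}]\label{t1}\mbox{}
\begin{enumerate}
\item $\min\B_2=q_2\approx1.71064$, the positive zero of
$$P(t):=t^4-2t^2-t-1.$$
\item For each integer $k\ge3$ we have $\min\B_k\approx1.75488$, the real zero of $t^3-2t^2+t-1$.
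\item The first two elements of $\B_{\aleph_0}$ are $(1+\sqrt5)/2$ and the positive zero of $t^6-t^4-t^3-2t^2-t-1$, which is about $1.64541$.
\end{enumerate}
\end{theorem}

Baker \cite{Baker} asked whether $q_2$ lies in $\B_{\aleph_0}$. Zou and Kong settled the question as follows \cite[Theorem 1.2 and Corollary 1.4]{ZK}.

\begin{theorem}\label{t2}
$q_2\notin\B_{\aleph_0}$. More precisely, the number of $q_2$-expansions of any $x\in I_{q_2}$ is $1$, $2$ or $2^{\aleph_0}$.
\end{theorem}

Since $q_2$ is a limit of elements of $\B_{\aleph_0}$ by \cite{Sidorov_2009}, they deduced that $\B_{\aleph_0}$ is not closed.

The proof in \cite{ZK} starts from Baker's reduction to null infinite points \cite{Baker} and from the fact that $q_2\notin\B_k$ for finite $k\ge3$, which Baker and Sidorov \cite{BS} established with tables of computed orbits. It then lists all points with two expansions, derives several infinite families of candidate points, and excludes them by further orbit calculations. Our purpose is to prove Theorem \ref{t2} without any of these steps. They are replaced by the following statement.

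\begin{theorem}\label{t3}
Every $x\in I_{q_2}$ has at most two eventually periodic $q_2$-expansions.
\end{theorem}

The reason is that the difference of two such expansions gives a series vanishing both at $q_2$ and at the negative zero of $P$. A comparison of signs determines this series up to shift and sign. We do not use Theorem \ref{t1}, so we also obtain a new proof that $q_2\notin\B_k$ for finite $k\ge3$.

The ingredients have precedents. The closest is Sidorov's theorem that, in a small transcendental base, every point has either one expansion or a continuum \cite[Theorem 2.1]{Sidorov_2009}. Its proof compares two expansions that eventually stop branching, as ours does. Evaluating periodic expansions at a conjugate of the base is a device of Schmidt \cite{Schmidt}. The comparison of signs is a variant of the method of $(*)$-functions of Solomyak \cite{Solomyak_1995}; see also \cite{BBBP}, and \cite[Proposition 2.2]{Solomyak_2014} for an analogue of Lemma \ref{l32} with two positive zeros. What we add is the observation that the series defining $q_2$ is extremal in this sense for $q_2$ and its negative conjugate, and that this decides Baker's question.

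In Section \ref{sec:isolated} we check that isolated expansions are eventually periodic. Theorem \ref{t3} is proved in Section \ref{sec:periodic}, and Theorem \ref{t2} is deduced in Section \ref{sec:proof}.

\section{Isolated expansions}\label{sec:isolated}

From now on $q=q_2$. For a sequence $(d_i)_{i\ge1}$ of zeros and ones and a real $t$ with $|t|>1$, put $((d_i))_t:=\sum_{i\ge1}d_it^{-i}$. We write $w^\f$ for the infinite repetition of a word $w$.

For $x\in I_q$ let $\Sigma(x)$ be the set of $q$-expansions of $x$. It is non-empty, as one sees by iterating the equality $I_q=q^{-1}I_q\cup q^{-1}(1+I_q)$. It is closed in $\{0,1\}^{\mathbb N}$ with the product topology, because $(d_i)\mapsto((d_i))_q$ is continuous. The \emph{reflection} $(d_i)\mapsto(1-d_i)$ is a bijection from $\Sigma(x)$ onto $\Sigma(1/(q-1)-x)$.

Define $(e_i)_{i\ge0}$ by
$$
(e_0,e_1,e_2,e_3)=(1,-1,-1,0),\qquad e_i=(-1)^{i+1}\quad\text{for } i\ge4.
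$$
Summing a geometric series, we find for $|t|>1$ that
\begin{equation}\label{e21}
\sum_{i=0}^\f\frac{e_i}{t^i}=1-\frac1t-\frac1{t^2}-\frac1{t^3(t+1)}=\frac{P(t)}{t^3(t+1)}.
\end{equation}
In particular,
\begin{equation}\label{e22}
1=\frac1q+\frac1{q^2}+\frac1{q^3(q+1)}<\frac1q+\frac1{q^2}+\frac1{q^4}.
\end{equation}

The next lemma also follows from the description of unique expansions by Glendinning and Sidorov \cite{GS}. We include a direct proof.

\begin{lemma}\label{l21}
Every isolated point of $\Sigma(x)$ is eventually periodic.
\end{lemma}

\begin{proof}
Suppose that $(d_i)$ is the only element of $\Sigma(x)$ beginning with $d_1\cdots d_N$. We claim that for all $n>N$,
\begin{equation}\label{e23}
\begin{split}
d_nd_{n+1}d_{n+2}=011\quad&\Longrightarrow\quad d_{n+2}d_{n+3}d_{n+4}=100,\\
d_nd_{n+1}d_{n+2}=100\quad&\Longrightarrow\quad d_{n+2}d_{n+3}d_{n+4}=011.
\end{split}
\end{equation}
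If the first implication fails, then $d_{n+3}=1$ or $d_{n+4}=1$, and \eqref{e22} gives
$$
y:=(d_{n+1}d_{n+2}\cdots)_q\ge q^{-1}+q^{-2}+q^{-4}>1.
$$
So $y-1$ lies in $I_q$ and has an expansion $(c_i)$. Then $d_1\cdots d_{n-1}1c_1c_2\cdots$ is a second expansion of $x$ beginning with $d_1\cdots d_N$, a contradiction. The second implication follows by reflection.

If $011$ or $100$ occurs in $d_{N+1}d_{N+2}\cdots$, then $(d_i)$ ends with $(0110)^\f$ by \eqref{e23}. Otherwise, for $n>N$, the relation $d_n\ne d_{n+1}$ implies $d_{n+1}\ne d_{n+2}$. In that case $(d_i)$ ends with $0^\f$, $1^\f$ or $(01)^\f$.
\end{proof}

\section{Eventually periodic $q_2$-expansions}\label{sec:periodic}

Since $P(-1)=-1<0<2q=P(-q)$, we can fix a number $r$ with
$$
P(-r)=0,\qquad 1<r<q.
$$
We first show that an equality between eventually periodic expansions persists in base $-r$.

\begin{lemma}\label{l31}
If $(a_i),(b_i)\in\Sigma(x)$ are eventually periodic, then
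$$((a_i))_{-r}=((b_i))_{-r}.$$
\end{lemma}

\begin{proof}
Modulo $2$ the monic polynomial $P$ becomes $t^4+t+1$. This has no root in $\mathbb F_2$ and is not the square of the only irreducible quadratic $t^2+t+1$. Hence $P$ is irreducible over $\mathbb Q$.

Choose $N,p\ge1$ such that $a_{i+p}=a_i$ and $b_{i+p}=b_i$ for all $i>N$. In the expression
$$
Q(t):=t^N(t^p-1)\sum_{i=1}^\f\frac{a_i-b_i}{t^i},\qquad |t|>1,
$$
all negative powers of $t$ cancel, so $Q$ is a polynomial with integer coefficients. As $Q(q)=0$, it is divisible by $P$, and so $Q(-r)=0$. The lemma follows because $t^N(t^p-1)\neq0$ at $t=-r$.
\end{proof}

The series \eqref{e21} vanishes at both $q$ and $-r$. The key point is that this property characterizes it.

\begin{lemma}\label{l32}
Let $c_0=1$ and $c_i\in[-1,1]$ for $i\ge1$. If $\sum_{i\ge0}c_it^{-i}=0$ for both $t=q$ and $t=-r$, then $c_i=e_i$ for all $i$.
\end{lemma}

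\begin{proof}
By \eqref{e21} and $c_0=e_0$ we have
\begin{equation}\label{e31}
\sum_{i=1}^\f(c_i-e_i)\,t^{3-i}=0\qquad\text{for } t=q \text{ and } t=-r.
\end{equation}
Subtracting the two equations gives
\begin{equation}\label{e32}
\sum_{i=1}^\f(c_i-e_i)\,w_i=0,\qquad\text{where } w_i:=q^{3-i}-(-r)^{3-i}.
\end{equation}
The signs of the $w_i$ are determined by $0<r<q$:
\begin{itemize}
\item if $i=1$ or $i\ge2$ is even, then $w_i>0$, and $c_i-e_i=c_i+1\ge0$;
\item if $i=3$, then $w_i=0$;
\item if $i\ge5$ is odd, then $w_i<0$, and $c_i-e_i=c_i-1\le0$.
\end{itemize}
Thus every term in \eqref{e32} is non-negative, and hence zero. This gives $c_i=e_i$ for all $i\ne3$, and then $c_3=e_3$ by \eqref{e31}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
Let $(a_i),(b_i)\in\Sigma(x)$ be distinct and eventually periodic. Let $n$ be the first index at which they differ, say $a_n=1$ and $b_n=0$. By Lemma \ref{l31}, the numbers $c_i:=a_{n+i}-b_{n+i}$, $i\ge0$, satisfy the hypotheses of Lemma \ref{l32}. Therefore
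$$
a_{n+i}-b_{n+i}=e_i\ne0\qquad\text{for all } i\ge4.
$$
So any two distinct eventually periodic expansions of $x$ differ at \emph{every} sufficiently large index. Three of them would take three different values at some index, which is impossible with only two digits.
\end{proof}

\section{Proof of Theorem \ref{t2}}\label{sec:proof}

\begin{proof}
Let $x\in I_{q}$, and let $K$ be the set of accumulation points of the closed set $\Sigma(x)$. Then $K$ is closed, and $\Sigma(x)\setminus K$ is the set of isolated points of $\Sigma(x)$. By Lemma \ref{l21} and Theorem \ref{t3}, this set has at most two elements.

If $K$ is empty, then $x$ has one or two expansions. Suppose that $K$ is not empty. Each neighbourhood of a point of $K$ contains infinitely many elements of $\Sigma(x)$, and all but at most two of them lie in $K$. Hence $K$ is a non-empty perfect subset of $\{0,1\}^{\mathbb N}$, and by Cantor's theorem it has cardinality $2^{\aleph_0}$. Thus $x$ has $2^{\aleph_0}$ expansions.

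In neither case is $\Sigma(x)$ countably infinite, so $q_2\notin\B_{\aleph_0}$.
\end{proof}

\end{document}
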